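\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf The Sharp Gaussian Product Inequality\\ for Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We find the best constant in the Gaussian product inequality when the
factors are the roots of a finite reflection group, evaluated at a Gaussian vector
with arbitrary covariance. For all positive invariant exponents, the best constant
is the Macdonald--Mehta integral, and the extremal correlation matrix is unique.
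For example, every Gaussian vector $(Y_1,\dots,Y_N)$ and every $k>0$ satisfy$$
\E\prod_{j<l}|Y_j-Y_l|^{2k}\ \ge\
\prod_{j=1}^N\frac{\Gamma(1+jk)}{\Gamma(1+k)}\ \prod_{j<l}
\Big(\frac{{\rm Var}(Y_j-Y_l)}{2}\Big)^{k}.
$$
The root system $A_1^n$ gives the strong Gaussian product inequality of Ouimet and
Greaves, and $B_2$ gives the sharp four-factor inequality of Lan, Hu and Sun. The
proof rests on a product inequality that involves two arbitrary correlation matrices.
We also obtain a sharp polarization inequality for every root system.
\end{abstract}

\section{Introduction and main result}

Lower bounds for mixed moments of dependent Gaussian variables are closely tied to
problems on hafnians and on products of linear functionals. The central such bound is
the Gaussian product inequality (GPI). Write $\sigma(X)$ for the standard deviation
of $X$, and let $\mu(\alpha)=2^{\alpha/2}\Gamma(\frac{\alpha+1}{2})/\sqrt{\pi}$ be
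the absolute moment of order $\alpha$ of a standard Gaussian variable. The GPI states
that every centered Gaussian vector $(X_1,\dots,X_n)$ satisfies
\begin{equation}\label{GPI}
\E\prod_{j=1}^n|X_j|^{\alpha_j}\ \ge\ \prod_{j=1}^n\mu(\alpha_j)\,\sigma(X_j)^{\alpha_j},
\qquad \alpha_1,\dots,\alpha_n>0.
\end{equation}
Frenkel \cite{Fr} proved it for $\alpha_j=2$ and conjectured it for equal even
exponents. The version with real exponents was proposed by Li and Wei \cite{LW}.
Lan, Hu and Sun \cite{LHS} settled Frenkel's conjecture for $n=3$, and Herry, Malicet
and Poly \cite{HMP} treated all even exponents for $n=3$. In 2026, Ouimet and Greaves
\cite{OG} proved (\ref{GPI}) in full. Earlier that year, Mart\'{\i}nez and
Ortega-Moreno \cite{MO1} had solved the real polarization problem, which is a
limiting case of (\ref{GPI}). Extensions to completely monotone functions and to
Wishart matrices are given in \cite{MO2} and \cite{Wa}.

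Equality in (\ref{GPI}) requires independence. So the constant is not attained when
the $X_j$ satisfy linear relations, and one may ask for the correct constant in that
situation. An instance of this question is the main step in \cite{LHS}. By Theorem
2.2 there, independent centered Gaussian variables $X,Y$ and positive integers $m,s$
satisfy
\begin{eqnarray}\label{LHS}
&&\E\left[X^{2m}Y^{2m}(X+Y)^{2s}(X-Y)^{2s}\right]\nonumber\\
&&\qquad\ge\ \mu(2m)\mu(2s)\mu(2m+2s)\,
\big(\sigma(X)\sigma(Y)\big)^{2m}\big(\sigma(X+Y)\sigma(X-Y)\big)^{2s},
\end{eqnarray}
with equality when $\sigma(X)=\sigma(Y)$. This is stronger than (\ref{GPI}). Its proof
uses hypergeometric functions and is specific to two dimensions.

The four linear forms in (\ref{LHS}) are the positive roots of type $B_2$, and $n$
unrelated variables correspond to the roots of type $A_1^n$. In this paper we show
that (\ref{GPI}) and (\ref{LHS}) are two cases of one sharp inequality, which holds
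for every finite reflection group.

All Gaussian variables that occur as factors below are real and have positive
variance, but covariance matrices may be singular. A {\it root system} is a finite
set $R$ of unit vectors spanning $\R^r$ that is preserved by each reflection
$x\mapsto x-2\langle v,x\rangle v$, $v\in R$. It need not be irreducible or
crystallographic. Let $W$ be the group generated by these reflections, and write
$R=\{\pm v_1,\dots,\pm v_n\}$, where $|R|=2n$. Exponents
$\alpha=(\alpha_1,\dots,\alpha_n)\in(0,\infty)^n$ are called {\it invariant} if
$\alpha_j=\alpha_l$ whenever some element of $W$ maps $v_j$ to $\pm v_l$. With $G$ a
standard Gaussian vector in $\R^r$, put
$$
M(R,\alpha)=\E\prod_{j=1}^n|\langle v_j,G\rangle|^{\alpha_j}.
$$
This is the Macdonald--Mehta integral. If all $\alpha_j$ equal $2k$ and
$d_1,\dots,d_r$ are the degrees of $W$, then
\begin{equation}\label{MM}
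M(R,\alpha)=2^{-nk}\prod_{j=1}^r\frac{\Gamma(1+kd_j)}{\Gamma(1+k)}.
\end{equation}
This formula was conjectured by Macdonald \cite{Ma} and established by Opdam
\cite{Op}; see \cite{Et} for a uniform proof and \cite{FW} for its history. We use it
only to make constants explicit.

Let ${\cal S}(R)\subset\{-1,1\}^n$ be the set of sign vectors
$(\sgn\langle v_j,x\rangle)_{j\le n}$, where $x$ runs over the points of $\R^r$ that
lie on no reflecting hyperplane. A Gaussian vector $X=(X_1,\dots,X_n)$ is {\it of type
$R$} if $\sgn X:=(\sgn X_j)_{j\le n}$ belongs to ${\cal S}(R)$ almost surely. The basic
example is $X_j=\langle v_j,Y\rangle$, where $Y$ is a Gaussian vector in $\R^r$ with
{\it any} covariance matrix. Our main result is the following.

\begin{thm}\label{main}
Let $R$ be a root system and let $\alpha$ be invariant. Then every centered Gaussian
vector $(X_1,\dots,X_n)$ of type $R$ satisfies
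\begin{equation}\label{main-1}
\E\prod_{j=1}^n|X_j|^{\alpha_j}\ \ge\ M(R,\alpha)\prod_{j=1}^n\sigma(X_j)^{\alpha_j}.
\end{equation}
Equality holds if and only if $X_j$ and $X_l$ have correlation
$\langle v_j,v_l\rangle$ for all $j,l$.
\end{thm}

Every Gaussian vector is of type $A_1^n$, and for this root system (\ref{main-1}) is
(\ref{GPI}). For every other root system, $M(R,\alpha)$ is strictly larger than the
constant in (\ref{GPI}), and the gain can be very large. For the product of all
$(Y_j-Y_l)^2$, $1\le j<l\le N$, the constant $1$ in (\ref{GPI}) is replaced by
$2^{-N(N-1)/2}\,1!\,2!\cdots N!$.

Our proof follows the scheme behind the proofs of (\ref{GPI}) in \cite{OG,MO2}. There,
$|x|^\alpha$ is written as a mixture of the functions $\exp(-a^2/2x^2)$, and convexity
is combined with orthogonality relations for the reciprocals $1/X_j$. We also use an
identity conjectured by Drton and Xiao \cite{DX} and proved by Pillai and Meng
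\cite{PM}. The new step is to compare the covariance of $X$ with an arbitrary second
correlation matrix, and not only with the identity matrix. This produces a product
inequality with a weight that depends on $\sgn X$. For the Gram matrix of a root
system the weight is constant, and (\ref{main-1}) follows.

Root systems have appeared in this subject before. In \cite{MO1,MO2} they are the
extremal configurations of the strong polarization inequality
$\min_{|\theta|=1}\sum_j\langle u_j,\theta\rangle^{-2}\le n^2$ for unit vectors
$u_1,\dots,u_n$. That bound is the same for all root systems, and for the product of
the $|\langle u_j,\theta\rangle|$ it yields only the general constant $n^{-n/2}$.

Section 2 contains the inequality with two correlation matrices and a self-contained
proof of it. In Section 3 we deduce Theorem \ref{main} and write out its classical
cases. We then extend it to vectors with nonzero mean and, in rank two, to exponents
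that are not invariant, and we derive the polarization inequalities.

\section{A product inequality with two correlation matrices}

A correlation matrix is a real symmetric positive semidefinite matrix with unit
diagonal. For an $n\times n$ correlation matrix $C$, put
$q_C(b)=\sum_{j,l}C_{jl}b_jb_l$ for $b\in\R^n$. Fix $\alpha\in(0,\infty)^n$. For
$\varepsilon\in\{-1,1\}^n$, define
\begin{equation}\label{weight}
w_C(\varepsilon)=\int_{(0,\infty)^n}
\exp\Big(-\frac12\,q_C(\varepsilon_1b_1,\dots,\varepsilon_nb_n)\Big)
\prod_{j=1}^nb_j^{\alpha_j-1}\,db\ \in(0,\infty].
\end{equation}
The following theorem shows that every correlation matrix is the unique minimizer of
a suitably weighted product moment.

\begin{thm}\label{two}
Let $\Sigma$ and $C$ be $n\times n$ correlation matrices, and let $X$ be a centered
Gaussian vector with covariance $\Sigma$. Then
\begin{equation}\label{two-1}
\E\Big[w_C(\sgn X)\prod_{j=1}^n|X_j|^{\alpha_j}\Big]\ \ge\ \prod_{j=1}^n\Gamma(\alpha_j).
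\end{equation}
Equality holds if and only if $\Sigma=C$.
\end{thm}

We will use it through the following criterion. For ${\cal S}\subset\{-1,1\}^n$, let
${\cal G}({\cal S})$ be the class of centered Gaussian vectors $X$ with unit variances
such that $\sgn X\in{\cal S}$ almost surely.

\begin{cor}\label{crit}
Suppose that $X^*\in{\cal G}({\cal S})$ has covariance $C$ and that $w_C$ takes a single
value $w$ on ${\cal S}$. Then $w<\infty$, and every $X\in{\cal G}({\cal S})$ satisfies
$$
\E\prod_{j=1}^n|X_j|^{\alpha_j}\ \ge\ \frac1w\prod_{j=1}^n\Gamma(\alpha_j)
\ =\ \E\prod_{j=1}^n|X^*_j|^{\alpha_j}.
$$
Equality holds if and only if $X$ has covariance $C$.
\end{cor}

\noindent{\bf Proof.} The equality case of Theorem \ref{two}, applied to $X^*$, gives
$w\,\E\prod_j|X_j^*|^{\alpha_j}=\prod_j\Gamma(\alpha_j)$. In particular $w<\infty$. Now
apply Theorem \ref{two} to $X$ and divide by $w$. \hfill$\square$

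\begin{rem}
For $C=I$ the weight equals $\prod_j2^{\alpha_j/2-1}\Gamma(\alpha_j/2)$ at every
$\varepsilon$. By the duplication formula, (\ref{two-1}) is then exactly (\ref{GPI}).
\end{rem}

We now turn to the proof of Theorem \ref{two}. For $a\in(0,\infty)^n$, write
$$
A=\sum_{j=1}^na_j,\qquad B=\Big(\frac{a_1}{X_1},\dots,\frac{a_n}{X_n}\Big).
$$
Almost surely no $X_j$ vanishes, and the substitution $a_j=|X_j|b_j$ gives
$$
\int_{(0,\infty)^n}e^{-q_C(B)/2}\prod_{j=1}^na_j^{\alpha_j-1}\,da
=w_C(\sgn X)\prod_{j=1}^n|X_j|^{\alpha_j}.
$$
On the other hand,
$$
\int_{(0,\infty)^n}e^{-A}\prod_{j=1}^na_j^{\alpha_j-1}\,da=\prod_{j=1}^n\Gamma(\alpha_j).
$$
By Tonelli's theorem, Theorem \ref{two} therefore follows from the two statements
\begin{equation}\label{same}
\E\,e^{-q_\Sigma(B)/2}=e^{-A}\quad\mbox{for every }a,
\end{equation}
\begin{equation}\label{diff}
\E\,e^{-q_C(B)/2}>e^{-A}\quad\mbox{for almost every }a,\ \mbox{ if }C\ne\Sigma.
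\end{equation}
Identity (\ref{same}) is the Laplace transform form of the theorem of Pillai and Meng
\cite{PM}. For $C=I$, inequality (\ref{diff}) is in substance the one behind
\cite{OG,MO2}. We prove both statements in the next two subsections. As in \cite{PM},
we use the rotation invariance of a pair of independent copies of $X$.

\subsection{The case $C=\Sigma$}

For $z\in\mathbb{C}^n$ with $\re z_j\ne0$ for all $j$, define
$$
\Phi(z)=\exp\Big(\ii\sum_{j=1}^na_j\,\frac{\im z_j}{\re z_j}\Big).
$$

\begin{lem}\label{circle}
Let $z_1,\dots,z_n$ be nonzero complex numbers. Then
$$
\frac1{2\pi}\int_0^{2\pi}e^{-2\ii m\theta}\,\Phi(e^{\ii\theta}z)\,d\theta=
\begin{cases}
0, & m=-1,\\[1mm]
e^{-A}, & m=0,\\[1mm]
2e^{-A}\sum_{p=1}^na_p\,z_p/\bar z_p, & m=1.
\end{cases}
$$
\end{lem}

\noindent{\bf Proof.} Put $\omega_j=z_j/\bar z_j$ and
$$
f(\zeta)=\exp\Big(\sum_{j=1}^na_j\,\frac{\omega_j\zeta-1}{\omega_j\zeta+1}\Big).
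$$
Since $\ii\im u/\re u=(u-\bar u)/(u+\bar u)$, we have
$\Phi(e^{\ii\theta}z)=f(e^{2\ii\theta})$ for all but finitely many
$\theta\in[0,2\pi]$. For $|u|<1$,
$$
\re\frac{u-1}{u+1}=\frac{|u|^2-1}{|u+1|^2}<0,\qquad \frac{u-1}{u+1}=-1+2u+O(u^2).
$$
Hence $f$ is analytic and bounded by $1$ in the unit disc, and
$$
f(\zeta)=e^{-A}\Big(1+2\zeta\sum_{p=1}^na_p\omega_p+O(\zeta^2)\Big).
$$
Compute the Fourier coefficients of $\theta\mapsto f(\rho e^{2\ii\theta})$ for $\rho<1$
from this expansion, and let $\rho\uparrow1$. Bounded convergence gives the claim.
\hfill$\square$

\vskip 0.3cm

Let $Y$ be an independent copy of $X$, and put $Z=X+\ii Y$. Then
$\Phi(Z)=e^{\ii\langle B,Y\rangle}$. For every $\theta$, the vector $e^{\ii\theta}Z$
has the same law as $Z$. Since $|\Phi|=1$, every polynomial $h$ in $z,\bar z$ satisfies
\begin{equation}\label{rot}
\E[h(Z)\Phi(Z)]=\E\Big[\frac1{2\pi}\int_0^{2\pi}
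h(e^{\ii\theta}Z)\,\Phi(e^{\ii\theta}Z)\,d\theta\Big].
\end{equation}

\noindent{\bf Proof of (\ref{same}).} Conditioning on $X$ gives
$\E\,\Phi(Z)=\E\,e^{-q_\Sigma(B)/2}$. By (\ref{rot}) with $h=1$ and Lemma
\ref{circle}, $\E\,\Phi(Z)=e^{-A}$. \hfill$\square$

\subsection{The case $C\neq\Sigma$}

We first show that the coordinates of $B$ are orthogonal under the weight in
(\ref{same}). Relations of this kind are obtained by algebraic methods in
\cite{MO1,MO2}.

\begin{lem}\label{orth}
If $\Sigma$ is invertible, then for all $j,l$,
\begin{equation}\label{orth-1}
\E\big[B_jB_l\,e^{-q_\Sigma(B)/2}\big]=\delta_{jl}\,a_j\,e^{-A}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} The integrand is bounded, because $q_\Sigma$ is positive
definite. Put $P=\Sigma^{-1}$, $U=PZ$ and $V=PY=\im U$. Integrating by parts twice
against the density of $Y$, we get for fixed $b\in\R^n$
$$
\E\big[(V_jV_l-P_{jl})\,e^{\ii\langle b,Y\rangle}\big]=-b_jb_l\,e^{-q_\Sigma(b)/2}.
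$$
Conditioning on $X$ therefore gives
\begin{equation}\label{ibp}
\E\big[B_jB_l\,e^{-q_\Sigma(B)/2}\big]=-\E\big[(V_jV_l-P_{jl})\,\Phi(Z)\big].
\end{equation}
We have
$$
V_jV_l-P_{jl}=\Big(\frac12\re(U_j\overline U_l)-P_{jl}\Big)
-\frac14\,U_jU_l-\frac14\,\overline U_j\overline U_l .
$$
When $Z$ is replaced by $e^{\ii\theta}Z$, the three terms on the right are multiplied
by $1$, $e^{2\ii\theta}$ and $e^{-2\ii\theta}$, respectively. By (\ref{rot}) and Lemma
\ref{circle},
\begin{eqnarray}\label{split}
\E\big[(V_jV_l-P_{jl})\,\Phi(Z)\big]
&=&e^{-A}\,\E\Big[\frac12\re(U_j\overline U_l)-P_{jl}\Big]\nonumber\\
&&-\ \frac{e^{-A}}2\sum_{p=1}^na_p\,
\E\Big[\overline U_j\overline U_l\,\frac{Z_p}{\overline Z_p}\Big].
\end{eqnarray}
The first term on the right vanishes, since
$\E[U_j\overline U_l]=2(P\Sigma P)_{jl}=2P_{jl}$.

Now fix $p$, let $e_p$ be the $p$-th coordinate vector, and put $U'=U-Z_pe_p$. The
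vector $PX-X_pe_p$ is uncorrelated with $X_p$, because
$P\Sigma e_p-\Sigma_{pp}e_p=0$. The same holds with $Y$ in place of $X$. Hence $U'$ is
independent of $Z_p$. Its real and imaginary parts are centered, independent and
identically distributed, so $\E U'_j=0$ and $\E[U'_jU'_l]=0$. It follows that
$$
\E\Big[\overline U_j\overline U_l\,\frac{Z_p}{\overline Z_p}\Big]
=\delta_{jp}\delta_{lp}\,\E|Z_p|^2=2\,\delta_{jp}\delta_{lp}.
$$
Thus (\ref{split}) equals $-\delta_{jl}a_je^{-A}$, and (\ref{orth-1}) follows from
(\ref{ibp}). \hfill$\square$

\vskip 0.3cm

For real $s,t$, put
$$
\Delta(s,t)=e^{-s/2}-e^{-t/2}+\frac{s-t}2\,e^{-t/2}.
$$
By strict convexity of the exponential function, $\Delta(s,t)\ge0$, with equality only
if $s=t$.

\begin{lem}\label{gap}
For all correlation matrices $\Sigma$ and $C$, and all $a\in(0,\infty)^n$,
\begin{equation}\label{gap-1}
\E\,e^{-q_C(B)/2}\ \ge\ e^{-A}+\E\,\Delta\big(q_C(B),q_\Sigma(B)\big).
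\end{equation}
\end{lem}

\noindent{\bf Proof.} Suppose first that $\Sigma$ is invertible. The matrices $C$ and
$\Sigma$ have the same diagonal, so Lemma \ref{orth} gives
$$
\E\big[(q_C(B)-q_\Sigma(B))\,e^{-q_\Sigma(B)/2}\big]
=e^{-A}\sum_{j=1}^n(C_{jj}-\Sigma_{jj})\,a_j=0.
$$
Together with (\ref{same}), this shows that (\ref{gap-1}) holds with equality.

In general, let $\xi$ be a standard Gaussian vector in $\R^n$ independent of $X$. For
$0<\eta<1$, put $X^\eta=\sqrt{1-\eta}\,X+\sqrt\eta\,\xi$ and
$B^\eta=(a_j/X^\eta_j)_{j\le n}$. The covariance
$\Sigma_\eta=(1-\eta)\Sigma+\eta I$ of $X^\eta$ is an invertible correlation matrix.
Hence
$$
\E\,e^{-q_C(B^\eta)/2}=e^{-A}+\E\,\Delta\big(q_C(B^\eta),q_{\Sigma_\eta}(B^\eta)\big).
$$
As $\eta\to0$ along a sequence, $B^\eta\to B$ almost surely. Apply bounded convergence
on the left and Fatou's lemma on the right to obtain (\ref{gap-1}). \hfill$\square$

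\vskip 0.3cm

\noindent{\bf Proof of (\ref{diff}).} Let $C\ne\Sigma$. For every outcome with all
$X_j\ne0$, the function
$$
a\longmapsto q_C(B)-q_\Sigma(B)=\sum_{j,l}\frac{C_{jl}-\Sigma_{jl}}{X_jX_l}\,a_ja_l
$$
is a nonzero polynomial, so it vanishes only on a Lebesgue null set. By Fubini's
theorem, for almost every $a$ we have $q_C(B)\ne q_\Sigma(B)$ almost surely. For such
$a$ the last term in (\ref{gap-1}) is positive. This proves (\ref{diff}), and with it
Theorem \ref{two}. \hfill$\square$

\section{Proof of Theorem \ref{main} and extensions}

We need one standard fact. The group $W$ acts transitively on the chambers, that is, on
the connected components of the complement of the reflecting hyperplanes
\cite[Chapter 1]{Hu}.

\begin{lem}\label{const}
Let $R$ be a root system, let $\alpha$ be invariant, and put
$C_{jl}=\langle v_j,v_l\rangle$. Then $w_C$ is constant on ${\cal S}(R)$.
\end{lem}

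\noindent{\bf Proof.} For this matrix $C$,
\begin{equation}\label{wroot}
w_C(\varepsilon)=\int_{(0,\infty)^n}
\exp\Big(-\frac12\Big|\sum_{j=1}^nb_j\varepsilon_jv_j\Big|^2\Big)
\prod_{j=1}^nb_j^{\alpha_j-1}\,db.
\end{equation}
Let $\varepsilon,\varepsilon'\in{\cal S}(R)$ be the sign vectors of points $x,x'$. The
sign vector is constant on each chamber, so by transitivity we may assume that $x'=gx$
with $g\in W$. We have
$$
\{\varepsilon_jv_j:j\le n\}=\{v\in R:\langle v,x\rangle>0\},
$$
and similarly for $\varepsilon'$ and $x'$. Since $g$ is orthogonal and preserves $R$,
there is a permutation $\pi$ such that
$g(\varepsilon_jv_j)=\varepsilon'_{\pi(j)}v_{\pi(j)}$ for all $j$. Invariance gives
$\alpha_{\pi(j)}=\alpha_j$. Apply $g$ inside the norm in (\ref{wroot}) and relabel the
variables by $\pi$. This yields $w_C(\varepsilon)=w_C(\varepsilon')$. \hfill$\square$

\vskip 0.3cm

\noindent{\bf Proof of Theorem \ref{main}.} Dividing $X_j$ by $\sigma(X_j)$, we may
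assume that $X\in{\cal G}({\cal S}(R))$. The vector
$X^*=(\langle v_j,G\rangle)_{j\le n}$ belongs to the same class. Its covariance is the
matrix $C$ of Lemma \ref{const}, and $\E\prod_j|X_j^*|^{\alpha_j}=M(R,\alpha)$.
Corollary \ref{crit} now gives (\ref{main-1}) and the equality case. \hfill$\square$

\begin{rem}
Corollary \ref{crit} also evaluates an integral. For $\varepsilon\in{\cal S}(R)$, the
right side of (\ref{wroot}) equals $\prod_j\Gamma(\alpha_j)/M(R,\alpha)$.
\end{rem}

The classical root systems give the following inequalities.

\begin{cor}\label{classical}
Let $k,c>0$, and let $(Y_1,\dots,Y_N)$, $N\ge2$, be a centered Gaussian vector.

\noindent{\rm(i)} We have
$$
\E\prod_{j<l}\Big|\frac{Y_j-Y_l}{\sigma(Y_j-Y_l)}\Big|^{2k}\ \ge\
2^{-kN(N-1)/2}\prod_{j=1}^N\frac{\Gamma(1+jk)}{\Gamma(1+k)}.
$$
Equality holds if and only if all the $\sigma(Y_j-Y_l)$, $j<l$, are equal.

\noindent{\rm(ii)} We have
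\begin{eqnarray*}
&&\E\Big[\prod_{j}\Big|\frac{Y_j}{\sigma(Y_j)}\Big|^{2c}
\prod_{j<l}\Big|\frac{Y_j^2-Y_l^2}{\sigma(Y_j+Y_l)\,\sigma(Y_j-Y_l)}\Big|^{2k}\Big]\\
&&\qquad\ge\ 2^{Nc}\prod_{j=0}^{N-1}
\frac{\Gamma(c+\frac12+jk)\,\Gamma(1+(j+1)k)}{\sqrt\pi\,\Gamma(1+k)}.
\end{eqnarray*}
Equality holds if and only if the $Y_j$ are independent and identically distributed.

\noindent{\rm(iii)} If $Y_1,\dots,Y_N$ span a space of dimension at most two, then
$$
\E\prod_{j}\Big|\frac{Y_j}{\sigma(Y_j)}\Big|^{2k}\ \ge\
2^{-Nk}\,\frac{\Gamma(1+2k)\,\Gamma(1+Nk)}{\Gamma(1+k)^2},
$$
and the constant is sharp.
\end{cor}

\noindent{\bf Proof.} (i) The differences form a vector of type $A_{N-1}$, whose degrees
are $2,\dots,N$. Use Theorem \ref{main} and (\ref{MM}). Regard the $Y_j$ as points in
$L^2$. For $N\ge3$, the equality condition forces every triangle with vertices among
these points to be equilateral. Conversely, if all distances are equal, the points form
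a regular simplex, and the equality condition holds.

(ii) Apply Theorem \ref{main} to $B_N$. The constant $M(R,\alpha)$ is the value of the
left side for independent standard Gaussian variables. After the substitution
$t_j=Y_j^2/2$ it is the Laguerre case of Selberg's integral, whose value is the stated
product \cite{FW,Ma}. The equality condition forces the $Y_j$ to be uncorrelated, and
$Y_j+Y_l$ to be uncorrelated with $Y_j-Y_l$. So the covariance is a multiple of the
identity. The converse is clear.

(iii) After changing signs and relabeling, we may write
$Y_j/\sigma(Y_j)=G_1\cos\phi_j+G_2\sin\phi_j$ with
$0\le\phi_1\le\dots\le\phi_N<\pi$, where $G_1,G_2$ are independent standard Gaussian
variables. Almost surely, the sequence $(\sgn Y_j)$ then changes sign at most once. The
$2N$ sign vectors with this property form ${\cal S}(R)$ for the dihedral root system
with $v_j$ at angle $\pi(j-1)/N$. Its degrees are $2$ and $N$. \hfill$\square$

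\vskip 0.3cm

For $N=2$, the constant in (ii) equals $\mu(2c)\mu(2k)\mu(2c+2k)$ by the duplication
formula. Hence (\ref{LHS}) holds for all real $m,s>0$, and without the assumption that
$X$ and $Y$ are independent.

\begin{rem}
Let $R$ be the orthogonal union of root systems $R_1,\dots,R_p$. A vector is of type $R$
as soon as each of its $p$ blocks is of the corresponding type, whatever the
correlations between the blocks. The constant $M(R,\alpha)$ is the product of the $p$
constants. So the inequalities of Corollary \ref{classical} can be multiplied with each
other and with (\ref{GPI}), under a single expectation.
\end{rem}

We use this observation to remove the centering.

\begin{thm}\label{mean}
Let $R$ be a root system and let $\alpha$ be invariant. For every Gaussian vector $Y$ in
$\R^r$, with arbitrary mean,
$$
\E\prod_{j=1}^n|\langle v_j,Y\rangle|^{\alpha_j}\ \ge\
M(R,\alpha)\prod_{j=1}^n\sigma(\langle v_j,Y\rangle)^{\alpha_j}.
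$$
\end{thm}

\noindent{\bf Proof.} Write $Y=Y_0+y$ with $Y_0$ centered and $y\in\R^r$, and put
$$
h(t)=\E\prod_{j=1}^n|\langle v_j,Y_0+ty\rangle|^{\alpha_j},\qquad t\in\R.
$$
The function $h$ is even and continuous, and it has polynomial growth. Let $\xi$ be a
standard Gaussian variable independent of $Y_0$, and let $K\in\mathbb{N}$. The centered
Gaussian vector
$$
\big(\langle v_1,Y_0+K^{-1/2}\xi y\rangle,\dots,
\langle v_n,Y_0+K^{-1/2}\xi y\rangle,\ \xi\big)
$$
is of type $R\oplus A_1$. Its $j$-th coordinate has standard deviation at least
$\sigma(\langle v_j,Y\rangle)$ for $j\le n$. Theorem \ref{main} with exponents
$(\alpha,K)$ gives
$$
\frac{\E\big[h(K^{-1/2}\xi)\,|\xi|^K\big]}{\mu(K)}\ \ge\
M(R,\alpha)\prod_{j=1}^n\sigma(\langle v_j,Y\rangle)^{\alpha_j}.
$$
The left side equals $\E\,h(T_K)$, where $T_K\ge0$ and $KT_K^2$ is chi-square with
$K+1$ degrees of freedom. As $K\to\infty$, we have $T_K\to1$ in probability, and each
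moment of $T_K$ stays bounded. Hence the left side tends to $h(1)$. \hfill$\square$

\vskip 0.3cm

The invariance of the exponents cannot be dropped from Theorem \ref{main}. Indeed, it is
shown in \cite[Section 2.2]{LHS} that if the powers of $X$ and $Y$ in (\ref{LHS}) are
$2m+2$ and $2m$, then the normalized moment is not minimal at $\sigma(X)=\sigma(Y)$. In
rank two, however, Corollary \ref{crit} still identifies the extremal vector.

\begin{pro}\label{plane}
Let $n\ge2$ and $\alpha_1,\dots,\alpha_n\ge\frac12$. Let ${\cal S}$ be the set of sign
vectors with at most one change of sign. Exactly one covariance matrix $C$ of a vector
in ${\cal G}({\cal S})$ makes $w_C$ constant on ${\cal S}$. It is the unique covariance
that minimizes $\E\prod_j|X_j|^{\alpha_j}$ over ${\cal G}({\cal S})$.
\end{pro}

\noindent{\bf Proof.} By Corollary \ref{crit}, we only have to find one such matrix. Let
$T$ be the simplex of all $\delta\in[0,\pi]^n$ with $\sum_j\delta_j=\pi$. For
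$\delta\in T$, let $u_l\in\R^2$ be the unit vector at angle
$\delta_1+\dots+\delta_{l-1}$, and let $C(\delta)$ be the Gram matrix of
$u_1,\dots,u_n$. It is the covariance of a vector in ${\cal G}({\cal S})$. The elements
of ${\cal S}$ are $\pm\varepsilon^{1},\dots,\pm\varepsilon^{n}$, where
$\varepsilon^j_l=-1$ for $l\le j$ and $\varepsilon^j_l=1$ for $l>j$. Put
$f_j(\delta)=1/w_{C(\delta)}(\varepsilon^j)$. Since
$w_C(-\varepsilon)=w_C(\varepsilon)$, we seek $\delta$ with
$f_1(\delta)=\dots=f_n(\delta)$.

The vectors $\varepsilon^j_lu_l$, $l\le n$, lie in a sector of angle $\pi-\delta_j$.
Projecting on its bisector gives
$$
\Big|\sum_lb_l\varepsilon_l^ju_l\Big|\ge\sin(\delta_j/2)\sum_lb_l,
\qquad b\in(0,\infty)^n.
$$
By dominated convergence, $f_j$ is positive and continuous on $\{\delta_j>0\}$.

If $\delta_j=0$, the vectors with indices $j$ and $j+1$ (taken modulo $n$) are opposite.
Restrict the integral (\ref{weight}) to the set where $|b_j-b_{j+1}|\le1$ and all other
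$b_l\le1$. There the exponential factor is bounded below, and the integral diverges
because $\alpha_j+\alpha_{j+1}\ge1$. Thus $f_j(\delta)=0$, and Fatou's lemma shows that
$f_j$ is continuous at $\delta$.

The sets $F_j=\{\delta\in T:f_j(\delta)=\max_lf_l(\delta)\}$ are therefore closed. Every
$\delta\in T$ lies in some $F_j$ with $\delta_j>0$. By the
Knaster--Kuratowski--Mazurkiewicz lemma, the sets $F_j$ have a common point.
\hfill$\square$

\vskip 0.3cm

Finally, letting the exponents tend to infinity gives sharp polarization inequalities.

\begin{thm}\label{polar}
Let $R$ be a root system with degrees $d_1,\dots,d_r$. Let $u_1,\dots,u_n$ be unit
vectors in $\R^d$ such that $(\sgn\langle u_j,x\rangle)_{j\le n}\in{\cal S}(R)$ for
almost every $x\in\R^d$. Then
\begin{equation}\label{polar-1}
\max_{|\theta|=1}\prod_{j=1}^n|\langle u_j,\theta\rangle|\ \ge\
(4n)^{-n/2}\prod_{j=1}^rd_j^{\,d_j/2},
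\end{equation}
with equality for $u_j=v_j$. In particular, for any distinct points $p_1,\dots,p_N$ of
$\R^d$ there is a unit vector $\theta$ with
$$
\prod_{j<l}\frac{|\langle p_j-p_l,\theta\rangle|}{|p_j-p_l|}\ \ge\
\big(2N(N-1)\big)^{-N(N-1)/4}\prod_{j=2}^Nj^{\,j/2},
$$
and the regular simplex shows that this bound cannot be improved.
\end{thm}

\noindent{\bf Proof.} Let $L$ be the left side of (\ref{polar-1}), and let $H$ be a
standard Gaussian vector in $\R^d$. By homogeneity,
$$
\E\prod_{j=1}^n|\langle u_j,H\rangle|^{2k}
=\E|H|^{2kn}\ \E\prod_{j=1}^n\Big|\Big\langle u_j,\frac{H}{|H|}\Big\rangle\Big|^{2k}.
$$
As $k\to\infty$, the $k$-th root of the right side is asymptotic to $(2kn/e)^nL^2$. By
(\ref{MM}), Stirling's formula and the identity $\sum_j(d_j-1)=n$ \cite[Chapter 3]{Hu},
the $k$-th root of $M(R,(2k,\dots,2k))$ is asymptotic to
$2^{-n}(k/e)^n\prod_jd_j^{\,d_j}$. Theorem \ref{main} compares these two quantities,
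with equality for $u_j=v_j$. This proves (\ref{polar-1}) and its sharpness. The last
assertion is the case $R=A_{N-1}$. \hfill$\square$

\vskip 0.3cm

For $R=A_1^n$, the bound (\ref{polar-1}) is the constant $n^{-n/2}$ of \cite{MO1}. For
the dihedral root systems it is the known planar constant $2^{1-n}$ (see \cite{AR}).

\end{document}
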